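\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=2.3cm,right=2.3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand*\mR{\mathbb{R}}
\newcommand*\mP{\mathbb{P}}
\newcommand*\mE{\mathbb{E}}
\newcommand*\eps{\varepsilon}

\begin{document}

\title[Fractional caloric functions: a short proof]{A short proof of the equivalence of definitions of fractional caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35S16, 35D30; Secondary 60G52}
\keywords{fractional heat equation, caloric function, mean value property, distributional solution}

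\begin{abstract}
We give a short proof of Rutkowski's theorem that the nonnegative distributional solutions of the fractional heat equation coincide with the functions having the mean value property for the space-time stable process. The main step is to test the equation with the free heat kernel times a cut-off function. The same step shows that such functions are classical solutions when their exterior and boundary data are continuous in time, so the Dini condition assumed earlier can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\geq 2$, $\alpha\in(0,2)$, $T\in(0,\infty)$ and a bounded open set $D\subset\mR^d$. With $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$, we write the fractional Laplacian as
\begin{equation}\label{eq:L}
Lv(x)=\Delta^{\alpha/2}v(x)=\frac12\int_{\mR^d}\big(v(x+z)+v(x-z)-2v(x)\big)\nu(z)\,dz.
\end{equation}
This note concerns functions $u\colon[0,T)\times\mR^d\to[0,\infty)$ which solve
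\begin{equation}\label{eq:FHE}
\partial_tu=Lu\quad\text{in }(0,T)\times D.
\end{equation}
Their initial data $u_0$ and exterior data $g$ are the restrictions of $u$ to $\{0\}\times D$ and to $[0,T)\times D^c$. Rutkowski \cite{R} compared three meanings of \eqref{eq:FHE}. We prove his two main results by a shorter route, and we weaken the hypothesis of one of them.

Let $X$ be the isotropic $\alpha$-stable process, whose generator is $L$. Under $\mP^{(t,x)}$ it starts from $x$, and we put $\dot X_r=(t-r,X_r)$. For open $G\subset\mR^{d+1}$ let $\tau_G=\inf\{r>0:\dot X_r\notin G\}$. For open $V\subset\mR^d$, the exit time $\tau_V$ of $X$ is defined likewise.

\begin{definition}
The function $u$ is \emph{caloric} in $[0,T)\times D$ if
\begin{equation}\label{eq:mvp}
u(t,x)=\mE^{(t,x)}u(\dot X_{\tau_G})
\end{equation}
whenever $G\subset\subset[0,T)\times D$ is open, $(t,x)\in\overline G$ and $t>0$.
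\end{definition}

\begin{definition}
The function $u$ is a \emph{distributional solution} if for all $\phi\in C_c^\infty([0,T)\times D)$ and $0\leq s<t<T$ we have, with absolutely convergent integrals,
\begin{equation}\label{eq:weak}
\int_D\phi(t,y)u(t,y)\,dy=\int_D\phi(s,y)u(s,y)\,dy+\int_s^t\!\int_{\mR^d}(\partial_r+L)\phi(r,y)\,u(r,y)\,dy\,dr.
\end{equation}
\end{definition}

Our first goal is the following result, which contains \cite[Theorems~4.1 and~6.3]{R}.

\begin{theorem}\label{th:equiv}
\textup{(a)} Every function caloric in $[0,T)\times D$ is a distributional solution.

\textup{(b)} Every distributional solution $u$ becomes caloric in $[0,T)\times D$ after $u(t,\cdot)$ is changed, for each $t\in(0,T)$, on a subset of $D$ of measure zero.
\end{theorem}

Its elliptic model is due to Bogdan and Byczkowski \cite{BB}. Caloric functions of jump processes were studied by Chen and Kumagai \cite{CK}. For Lipschitz $D$, Armstrong, Bogdan and Rutkowski \cite{ABR} showed that they have the form
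\begin{equation}\label{eq:repr}
u(t,x)=P_t^Du_0(x)+\int_0^t\!\int_{D^c}J^D_{t-s}(x,z)g(s,z)\,dz\,ds+\int_{[0,t)\times\partial D}\eta_{t-s,Q}(x)\,\mu(ds\,dQ),\qquad x\in D,
\end{equation}
with a nonnegative measure $\mu$, the \emph{boundary data}. The kernels in \eqref{eq:repr}, and the Poisson kernel $P_D$ used below, are recalled in Section~\ref{sec:prelim}.

\begin{definition}
The function $u$ is a \emph{classical solution} if $u\in C((0,T),L^1(1\wedge\nu))$, the functions $u$, $\partial_tu$, $\nabla_xu$, $D_x^2u$ exist and are continuous in $(0,T)\times D$, and \eqref{eq:FHE} holds at every point.
\end{definition}

\begin{theorem}\label{th:class}
Let $u$ be caloric in $[0,T)\times D$.

\textup{(a)} It is a classical solution if and only if $u\in C((0,T),L^1(1\wedge\nu))$.

\textup{(b)} Let $D$ be Lipschitz, let $x_0\in D$, and let $u$ be given by \eqref{eq:repr} with $\mu(ds\,dQ)=\mu(s,dQ)\,ds$ for $s>0$. If $s\mapsto g(s,\cdot)$ is continuous from $(0,T)$ to $L^1(D^c,P_D(x_0,z)\,dz)$, and $s\mapsto\mu(s,\cdot)$ is continuous on $(0,T)$ in the total variation norm, then $u$ is a classical solution.
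\end{theorem}

Part (b) is \cite[Theorem~1.3]{R} with continuity in place of Dini continuity. That some weakening might be possible was suggested in \cite{R}. Data which are discontinuous in time can destroy the differentiability of $u$ in $t$; see Chang-Lara and D\'avila \cite[Example~2.4.1]{CLD}.

In \cite{R}, both directions of Theorem~\ref{th:equiv} use the representation theory of \cite{ABR}. The passage from \eqref{eq:weak} to \eqref{eq:mvp} also goes through the theorem on classical solutions, which rests on boundary estimates for the derivatives of $p_t^B$ and $J_t^B$ in a ball $B$. We need neither this theory for Theorem~\ref{th:equiv} nor these estimates for either theorem. Instead, we insert in \eqref{eq:weak} the free heat kernel multiplied by a cut-off. This expresses $u$ locally as an integral of $u$ against a kernel whose $x$-derivatives are all dominated by $1\wedge\nu$, so $u$ is smooth in $x$. The mean value property then follows from Dynkin's formula. The derivative $\partial_tu$ is read off from the equation rather than computed from a potential, which is why no Dini condition appears.

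Cutting off the fundamental solution is the textbook way to prove smoothness for the classical heat equation \cite[Section~2.3.3]{E}. Related test functions were used for the fractional equation in the whole space by Barrios, Peral, Soria and Valdinoci \cite{BPSV}. Mollifying a weak solution to obtain a mean value property, and the duality behind Theorem~\ref{th:equiv}(a), are ideas present in \cite{BB,R}. For energy solutions of nonlinear equations, B\"ogelein, Liao and Stanko \cite{BLS} recently proved that the gradient is continuous when the tail is merely integrable in time. Giovagnoli, Jesus and Silvestre \cite[Section~10]{GJS} deduce continuity of $\partial_tu$ from spatial regularity and continuity of the tail for the fractional $p$-Laplacian, as we do in Theorem~\ref{th:class}(a).

Section~\ref{sec:prelim} lists the facts we quote. Section~\ref{sec:reg} contains the cut-off argument. The two parts of Theorem~\ref{th:equiv} are proved in Sections~\ref{sec:a} and~\ref{sec:b}, and Theorem~\ref{th:class} in Section~\ref{sec:class}.

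\section{Preliminaries}\label{sec:prelim}

Sets and functions are Borel, and $u(t)$ stands for $u(t,\cdot)$. Constants implicit in $\lesssim$ may depend on $d,\alpha,T$, on the sets, reference points and smooth functions that have been fixed, and on the order of differentiation. Put
\[
w(z)=(1+|z|)^{-d-\alpha}\approx 1\wedge\nu(z),\qquad \|v\|=\int_{\mR^d}|v|\,w.
\]
Since $D$ is bounded,
\begin{equation}\label{eq:nuw}
\nu(z-y)\gtrsim w(z),\qquad y\in D,\ z\in\mR^d,
\end{equation}
and the reverse inequality holds as long as $|z-y|$ is bounded away from $0$.

Let $p_t$ be the density of $X_t-X_0$, and let $P_tv=p_t*v$. The function $p_t(x)$ is positive and smooth for $t>0$, each of its derivatives is bounded when $t$ is bounded away from $0$, and $\partial_tp_t=Lp_t$. It is a mixture of the Gaussian densities $\gamma_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$, $s>0$, and
\begin{equation}\label{eq:p}
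p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x),\qquad p_t(x)\lesssim t|x|^{-d-\alpha};
\end{equation}
see \cite{BG,S}. Let $\tau\leq b<\infty$ be a stopping time. Dynkin's formula says that
\begin{equation}\label{eq:Dynkin}
\mE^xv(\tau,X_\tau)=v(0,x)+\mE^x\int_0^\tau(\partial_r+L)v(r,X_r)\,dr,\qquad v\in C_c^\infty([0,b]\times\mR^d).
\end{equation}
The L\'evy system formula \cite{IW,BRSW} says that for $F\geq0$,
\begin{equation}\label{eq:LS}
\mE^x\sum_{0<r\leq\tau,\ X_r\neq X_{r-}}F(r,X_r)=\mE^x\int_0^\tau\!\int_{\mR^d}F(r,z)\nu(z-X_r)\,dz\,dr.
\end{equation}
If $x\in U$, if $X_r\in U$ for $r<\tau$, and if $F(r,\cdot)=0$ on $\overline U$, then the sum in \eqref{eq:LS} is just $F(\tau,X_\tau)$.

For bounded open $V$, the killed semigroup $P_t^Vv(x)=\mE^x[v(X_t);\,\tau_V>t]$ is strongly continuous on $L^1(V)$ and has a symmetric kernel $p_t^V(x,y)$. For a ball $B$, this kernel is continuous and positive on $(0,\infty)\times B\times B$ \cite{CS}, and $\mP^x(X_{\tau_B}\in\partial B)=0$ for $x\in B$ \cite[Lemma~6]{B}.

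The rest of this section is needed only for Theorem~\ref{th:class}(b). Let $D$ be Lipschitz and let $S_t(y)=\mP^y(\tau_D>t)=\int_Dp_t^D(x,y)\,dx$. For $x\in D$, $z\in D^c$ and $Q\in\partial D$,
\[
J_t^D(x,z)=\int_Dp_t^D(x,y)\nu(z-y)\,dy,\qquad P_D(x,z)=\int_0^\infty J_t^D(x,z)\,dt,\qquad \eta_{t,Q}(x)=\lim_{D\ni y\to Q}\frac{p_t^D(x,y)}{S_1(y)}.
\]
By \cite[Theorem~1.1]{ABR}, the limit exists and $P_s^D\eta_{t,Q}=\eta_{s+t,Q}$. By \cite[Theorem~1]{BGR}, we have $p_t^D(x,y)\approx S_t(x)p_t(x-y)S_t(y)$ for $x,y\in D$ and bounded $t$. Hence, for $x_0\in D$ and $t$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{eq:fact}
S_t(y)\lesssim p_t^D(x_0,y),\qquad y\in D.
\end{equation}

\section{A cut-off heat kernel and interior regularity}\label{sec:reg}

Let $U\subset\subset D$ be open, and let $\chi\in C_c^\infty(D)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ in a neighborhood of $\overline U$. For $x\in U$ define
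\[
k(r,x,y)=(\partial_r-L_y)\big[(1-\chi(y))\,p_r(x-y)\big],\qquad Nv(x)=\int_{\mR^d}(1-\chi(z))v(z)\nu(z-x)\,dz.
\]
The operator $N$ is bounded from $L^1(w)$ to $C_b(U)$. If $v\in L^1(w)$ is smooth in $D$, then $Lv=L(\chi v)+Nv$ in $U$.

\begin{lemma}\label{lem:k}
For every multi-index $\beta$, the function $\partial_x^\beta k$ is continuous and
\[
|\partial_x^\beta k(r,x,y)|\lesssim w(y),\qquad 0<r\leq T,\ x\in U,\ y\in\mR^d.
\]
\end{lemma}

\begin{proof}
Continuity and differentiation under $L_y$ follow by dominated convergence. The Gaussians satisfy $|x|^{|\beta|}|\partial^\beta\gamma_s(x)|\lesssim\gamma_s(x/2)$ uniformly in $s$, so their mixture $p_r$ satisfies the same inequality. Also, the scaling in \eqref{eq:p} gives $\alpha r\,\partial_rp_r=-d\,p_r-x\cdot\nabla p_r$. Together with the bound in \eqref{eq:p}, this yields, for all $\beta$,
\[
|\partial^\beta p_r(x)|\lesssim r|x|^{-d-\alpha-|\beta|},\qquad |\partial^\beta\partial_rp_r(x)|\lesssim|x|^{-d-\alpha-|\beta|}.
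\]
Now $\partial_x^\beta k=(\partial_r-L_y)q$, where $q=(1-\chi(y))\,\partial^\beta p_r(x-y)$. For $y$ in the support of $1-\chi$ we have $|x-y|\gtrsim1+|y|$, and so
\[
|q|+|D_y^2q|+|\partial_rq|\lesssim w(y).
\]
It remains to bound $L_yq$. By Taylor's formula, the part $|z|<1$ of the integral \eqref{eq:L} is $\lesssim w(y)$. The other part is $\lesssim w(y)+w*w(y)$. Finally $w*w\lesssim w$, because $w\in L^1$ and one of $|z|$, $|y-z|$ is at least $|y|/2$.
\end{proof}

\begin{proposition}\label{prop:reg}
Let $u$ be a distributional solution. Then
\begin{equation}\label{eq:tail}
\int_0^t\|u(s)\|\,ds<\infty,\qquad 0<t<T.
\end{equation}
After changing $u(t)$ on a null subset of $D$ for each $t\in(0,T)$, the following hold for all $U$ and $\chi$ as above.
\begin{enumerate}
\item[(i)] All the derivatives $\partial_x^\beta u$, $|\beta|\geq0$, exist and are continuous in $(0,T)\times D$.
\item[(ii)] $\sup_U|u(t)-P_t[\chi u(0)]|\to0$ as $t\to0$.
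\item[(iii)] $u(t,x)-u(s,x)=\int_s^t\big(L(\chi u)+Nu\big)(r,x)\,dr$ for $x\in U$ and $0<s<t<T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only the values of $\phi$ up to time $t$ enter \eqref{eq:weak}, so we omit the time cut-offs from test functions. Absolute convergence in \eqref{eq:weak} gives $u(t)\in L^1_{\rm loc}(D)$ for every $t\in[0,T)$. If $0\leq\varphi\in C_c^\infty(D)$ is not identically zero, then $L\varphi\gtrsim w$ off the support of $\varphi$, by \eqref{eq:nuw}. Testing with two such functions with disjoint supports gives \eqref{eq:tail}, as in \cite[Lemma~6.1]{R}.

Let $x\in U$, $0<t<T$ and $0<\eps<T-t$. Take $\phi(s,y)=\chi(y)p_{t+\eps-s}(x-y)$. Since $\partial_rp_r=Lp_r$, we have $(\partial_s+L)\phi(s,y)=k(t+\eps-s,x,y)$. Thus \eqref{eq:weak} on $[0,t]$ reads
\[
P_\eps[\chi u(t)](x)=P_{t+\eps}[\chi u(0)](x)+\int_0^t\!\int_{\mR^d}k(t+\eps-s,x,y)u(s,y)\,dy\,ds.
\]
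Let $\eps\to0$. The left side tends to $u(t)$ in $L^1(U)$. The right side converges pointwise, by Lemma~\ref{lem:k} and \eqref{eq:tail}. So, for every $t\in(0,T)$ and almost every $x\in U$,
\begin{equation}\label{eq:key}
u(t,x)=P_t[\chi u(0)](x)+\int_0^t\!\int_{\mR^d}k(t-s,x,y)u(s,y)\,dy\,ds.
\end{equation}
By Lemma~\ref{lem:k}, \eqref{eq:tail} and dominated convergence, the right side of \eqref{eq:key} has $x$-derivatives of all orders, and they are continuous in $(0,T)\times U$. The continuous functions obtained from different choices of $U$ and $\chi$ agree wherever both are defined, and we use them to redefine $u$ in $(0,T)\times D$. This does not affect \eqref{eq:weak}, and it gives (i). The last term of \eqref{eq:key} is $\lesssim\int_0^t\|u(s)\|\,ds$ in absolute value, which gives (ii).

Let $\varphi\in C_c^\infty(U)$, and let $r>0$ satisfy $\|u(r)\|<\infty$. Then $\int\chi u(r)L\varphi=\int\varphi L(\chi u(r))$, because $L$ is symmetric on $C_c^\infty(\mR^d)$. Also $\int(1-\chi)u(r)L\varphi=\int\varphi Nu(r)$, by Fubini's theorem. So \eqref{eq:weak} with $\phi=\varphi$ is the identity (iii) integrated against $\varphi$. Both sides of (iii) are continuous in $x$, hence they are equal.
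\end{proof}

\section{From the mean value property to the weak formulation}\label{sec:a}

\begin{proof}[Proof of Theorem~\ref{th:equiv}\textup{(a)}]
Let $B\subset\subset D$ be a ball and let $0\leq s<t<T$. Apply \eqref{eq:mvp} to $G=(s,t)\times B$. Since $X_{\tau_B}\notin\overline B$ almost surely, \eqref{eq:LS} gives
\begin{equation}\label{eq:cyl}
u(t,x)=P^B_{t-s}u(s)(x)+\int_s^tP^B_{t-r}h(r)(x)\,dr,\quad x\in B,\qquad\text{where}\quad h(r,y)=\int_{B^c}u(r,z)\nu(z-y)\,dz.
\end{equation}

We first check integrability. Use \eqref{eq:cyl} at a fixed point $(t',x)$ with $t<t'<T$. By the positivity of $p^B$, the first term shows that $\sup_{s\leq t}\int_Ku(s,y)\,dy<\infty$ for compact $K\subset B$. As $B$ is arbitrary, this holds for every compact $K\subset D$. By \eqref{eq:nuw}, the second term with $s=0$ gives
\[
\mP^x(\tau_B>T)\int_0^t\!\int_{B^c}u(r,z)w(z)\,dz\,dr\lesssim u(t',x)<\infty.
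\]
Hence \eqref{eq:tail} holds.

By a partition of unity, it suffices to prove \eqref{eq:weak} for $\phi\in C_c^\infty([0,T)\times B)$. Put $\psi=(\partial_t+L)\phi$. Then $|\psi(r,y)|\lesssim w(y)$, so the integrals in \eqref{eq:weak} converge absolutely. Dynkin's formula with $\tau=\tau_B\wedge(t-r)$ gives
\begin{equation}\label{eq:dual}
P^B_{t-r}\phi(t)(y)=\phi(r,y)+\int_r^tP^B_{\rho-r}\psi(\rho)(y)\,d\rho,\qquad s\leq r<t,\ y\in B.
\end{equation}
Consider the measure $m(dr\,dy)=\delta_s(dr)\,u(s,y)\,dy+h(r,y)\,dr\,dy$ on $[s,t)\times B$. By \eqref{eq:cyl} and the symmetry of $p^B$, for every bounded $\varphi$,
\[
\int_{[s,\rho)\times B}P^B_{\rho-r}\varphi(y)\,m(dr\,dy)=\int_B\varphi\,u(\rho),\qquad s<\rho\leq t.
\]
Integrating \eqref{eq:dual} against $m$, we therefore get
\[
\int_B\phi(t)u(t)=\int\phi\,dm+\int_s^t\!\int_B\psi\,u.
\]
Here Fubini's theorem applies because $\psi$ is bounded and $u\in L^1((s,t)\times B)$. For $z\notin B$ we have $\psi(r,z)=\int_B\phi(r,y)\nu(z-y)\,dy$, and this integral remains $\lesssim w(z)$ when $\phi$ is replaced by $|\phi|$. Thus
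\[
\int\phi\,dm=\int_B\phi(s)u(s)+\int_s^t\!\int_{B^c}\psi\,u.
\]
The last two displays give \eqref{eq:weak}.
\end{proof}

\section{From the weak formulation to the mean value property}\label{sec:b}

\begin{proof}[Proof of Theorem~\ref{th:equiv}\textup{(b)}]
Modify $u$ as in Proposition~\ref{prop:reg}. Let $G$ and $(t,x)$ be as in \eqref{eq:mvp}, and write $\mE=\mE^{(t,x)}$ and $\tau=\tau_G$. Choose $U$ and $\chi$ as in Section~\ref{sec:reg}, with $\overline G\subset[0,T)\times U$. Then $\tau\leq t$, and $X_r\in U$ for $r<\tau$. We first stop the process before its time coordinate reaches $0$: fix $\delta\in(0,t)$ and let $\zeta=\tau\wedge(t-\delta)$.

Let $u_\eps$ be a standard mollification of $u$ in the time variable only. For small $\eps$, Proposition~\ref{prop:reg}(i) and (iii) show that $\chi u_\eps\in C_c^\infty([\delta,t]\times\mR^d)$ and that
\[
(\partial_t-L)(\chi u_\eps)=Nu_\eps\quad\text{in }[\delta,t]\times U.
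\]
So Dynkin's formula for $v(r,y)=\chi(y)u_\eps(t-r,y)$ gives
\[
u_\eps(t,x)=\mE\,(\chi u_\eps)(\dot X_\zeta)+\mE\int_0^\zeta Nu_\eps(\dot X_r)\,dr.
\]
As $\eps\to0$, we have $\chi u_\eps\to\chi u$ uniformly on $[\delta,t]\times\mR^d$. Moreover, by \eqref{eq:tail},
\[
\int_\delta^t\sup_U|Nu_\eps(s)-Nu(s)|\,ds\lesssim\int_\delta^t\|u_\eps(s)-u(s)\|\,ds\to0.
\]
The identity therefore holds with $u$ in place of $u_\eps$. By \eqref{eq:LS}, its last term is then $\mE\,((1-\chi)u)(\dot X_\zeta)$. Hence
\begin{equation}\label{eq:delta}
u(t,x)=\mE\,u(\dot X_\zeta)=\mE[u(\dot X_\tau);\,\tau\leq t-\delta]+\mE[u(\delta,X_{t-\delta});\,\tau>t-\delta].
\end{equation}

Now let $\delta\to0$. The first term on the right increases to $\mE[u(\dot X_\tau);\,\tau<t]$. In the second term $X_{t-\delta}\in U$, so by Proposition~\ref{prop:reg}(ii) and the Markov property it equals
\[
\mE\big[P_\delta[\chi u(0)](X_{t-\delta});\,\tau>t-\delta\big]+o(1)=\mE\big[(\chi u)(0,X_t);\,\tau>t-\delta\big]+o(1).
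\]
The variable $(\chi u)(0,X_t)$ is integrable, because $p_t$ is bounded. So the limit is $\mE[(\chi u)(0,X_t);\,\tau=t]$. On $\{\tau=t\}$ we have $X_t=X_{t-}\in\overline U$ almost surely, and hence $\chi(X_t)=1$. Thus \eqref{eq:delta} becomes \eqref{eq:mvp}.
\end{proof}

\section{Classical solutions for continuous data}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{th:class}\textup{(a)}]
The condition is necessary by definition. For the converse, note that $u$ is a distributional solution by Theorem~\ref{th:equiv}(a). Its modification from Proposition~\ref{prop:reg} is caloric by Section~\ref{sec:b}, so both functions satisfy \eqref{eq:cyl}. The right side of \eqref{eq:cyl} is the same for both, so they are equal. Hence $u$ itself has properties (i) and (iii).

By (i), $L(\chi u)$ is continuous in $(0,T)\times U$. If $u\in C((0,T),L^1(w))$, then so is $Nu$. Differentiating (iii) in $t$, we see that $\partial_tu=L(\chi u)+Nu=Lu$ in $(0,T)\times U$, and that this function is continuous. Since $U\subset\subset D$ is arbitrary, $u$ is a classical solution.
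\end{proof}

For part (b) it remains to show that $u\in C((0,T),L^1(w))$. This step follows the idea of \cite[Lemma~5.1]{R}. It needs one estimate for the survival probability, which \cite{R} takes from \cite[Lemma~B.2]{ABR}. We include a direct proof.

\begin{lemma}\label{lem:surv}
If $D$ is Lipschitz, then there is $\sigma\in(0,1)$ such that $S_r(y)\lesssim r^{-\sigma}S_1(y)$ for $y\in D$ and $0<r\leq T$.
\end{lemma}

\begin{proof}
Since $S_r(y)$ is nonincreasing in $r$, we may assume that $r\leq1$. There is $\kappa>0$, depending only on $D$, such that $D\cap B(y,r^{1/\alpha})$ contains a ball of radius $2\kappa r^{1/\alpha}$ for every $y\in D$. Let $A=\{z:\operatorname{dist}(z,D^c)\geq\kappa r^{1/\alpha}\}$. Then $\int_A\nu(z-y)\,dz\gtrsim1/r$ for $y\in D$, and $S_r\gtrsim1$ on $A$ by scaling.

Let $\zeta=\inf\{s\geq0:X_s\notin D\setminus A\}$ and $\theta=\mP^y(\zeta\leq r,\,X_\zeta\in A)$. Formula \eqref{eq:LS} with $F=\mathbf 1_A$ gives $\mE^y[\zeta\wedge r]\lesssim r\theta$. The strong Markov property gives $\theta\lesssim S_r(y)$. Hence, with a constant $C>1$ independent of $r$ and $y$,
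\[
I(r):=\int_0^rS_s(y)\,ds=\mE^y[\tau_D\wedge r]\leq\mE^y[\zeta\wedge r]+r\theta\leq CrS_r(y).
\]
Thus $I(r)\leq CrI'(r)$ almost everywhere, so $r^{-1/C}I(r)$ is nondecreasing on $(0,1]$. It follows that $rS_r(y)\leq I(r)\leq r^{1/C}I(1)\leq Cr^{1/C}S_1(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}\textup{(b)}]
By \eqref{eq:nuw}, $P_D(x_0,z)\gtrsim w(z)$ on $D^c$. So $t\mapsto g(t)$ is continuous in $L^1(D^c,w)$, and by part (a) we only need $t\mapsto u(t)$ to be continuous in $L^1(D)$.

By \eqref{eq:fact}, $S_1(y)\lesssim\int_{1/2}^1p_t^D(x_0,y)\,dt$. So Lemma~\ref{lem:surv} and Fatou's lemma give, for $0<r\leq T$,
\begin{equation}\label{eq:L1}
\int_DJ_r^D(x,z)\,dx=\int_DS_r(y)\nu(z-y)\,dy\lesssim r^{-\sigma}P_D(x_0,z),\qquad\int_D\eta_{r,Q}(x)\,dx\lesssim r^{-\sigma}.
\end{equation}
Fix $a\in(0,T)$. We have $P_s^DJ_r^D(\cdot,z)=J^D_{s+r}(\cdot,z)$ and $P_s^D\eta_{r,Q}=\eta_{s+r,Q}$. Hence \eqref{eq:repr} gives, for $a<t<T$ and $x\in D$,
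\[
u(t,x)=P^D_{t-a}u(a)(x)+\int_0^{t-a}\Big(\int_{D^c}J_r^D(x,z)g(t-r,z)\,dz+\int_{\partial D}\eta_{r,Q}(x)\,\mu(t-r,dQ)\Big)\,dr.
\]
The second term is a continuous function of $t$ with values in $L^1(D)$. This follows from \eqref{eq:L1}, the integrability of $r^{-\sigma}$ at $0$, and the uniform continuity of $g$ and $\mu$ on compact subintervals of $(0,T)$. For the first term, \eqref{eq:fact} shows that for each fixed $r\in(0,T-a)$,
\[
\|P_r^Du(a)\|_{L^1(D)}=\int_DS_r(y)u(a,y)\,dy\lesssim P_r^Du(a)(x_0)\leq u(a+r,x_0)<\infty.
\]
As $P^D_t$ is strongly continuous on $L^1(D)$, the first term is also continuous on $(a,T)$. Since $a$ is arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR}
G.~Armstrong, K.~Bogdan, and A.~Rutkowski.
Caloric functions and boundary regularity for the fractional Laplacian in Lipschitz open sets.
{\em Math. Ann.}, 391(1):1199--1252, 2025.

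\bibitem{BPSV}
B.~Barrios, I.~Peral, F.~Soria, and E.~Valdinoci.
A Widder's type theorem for the heat equation with nonlocal diffusion.
{\em Arch. Ration. Mech. Anal.}, 213(2):629--650, 2014.

\bibitem{BG}
R.~M. Blumenthal and R.~K. Getoor.
Some theorems on stable processes.
{\em Trans. Amer. Math. Soc.}, 95:263--273, 1960.

\bibitem{B}
K.~Bogdan.
The boundary Harnack principle for the fractional Laplacian.
{\em Studia Math.}, 123(1):43--80, 1997.

\bibitem{BB}
K.~Bogdan and T.~Byczkowski.
Potential theory for the $\alpha$-stable Schr\"odinger operator on bounded Lipschitz domains.
{\em Studia Math.}, 133(1):53--92, 1999.

\bibitem{BGR}
K.~Bogdan, T.~Grzywny, and M.~Ryznar.
Heat kernel estimates for the fractional Laplacian with Dirichlet conditions.
{\em Ann. Probab.}, 38(5):1901--1923, 2010.

\bibitem{BRSW}
K.~Bogdan, J.~Rosi\'nski, G.~Serafin, and {\L}.~Wojciechowski.
L\'evy systems and moment formulas for mixed Poisson integrals.
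In {\em Stochastic analysis and related topics}, Progr. Probab. 72, pages 139--164. Birkh\"auser/Springer, Cham, 2017.

\bibitem{BLS}
V.~B\"ogelein, N.~Liao, and C.~Stanko.
$C^1$-estimates in nonlocal parabolic problems.
arXiv:2611.03122, 2026.

\bibitem{CLD}
H.~Chang-Lara and G.~D\'avila.
Regularity for solutions of nonlocal parabolic equations II.
{\em J. Differential Equations}, 256(1):130--156, 2014.

\bibitem{CK}
Z.-Q. Chen and T.~Kumagai.
Heat kernel estimates for stable-like processes on $d$-sets.
{\em Stochastic Process. Appl.}, 108(1):27--62, 2003.

\bibitem{CS}
Z.-Q. Chen and R.~Song.
Intrinsic ultracontractivity and conditional gauge for symmetric stable processes.
{\em J. Funct. Anal.}, 150(1):204--239, 1997.

\bibitem{E}
L.~C. Evans.
{\em Partial differential equations}.
American Mathematical Society, Providence, RI, second edition, 2010.

\bibitem{GJS}
D.~Giovagnoli, D.~Jesus, and L.~Silvestre.
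H\"older gradient estimates for fractional $p$-caloric functions.
arXiv:2609.20097, 2026.

\bibitem{IW}
N.~Ikeda and S.~Watanabe.
On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes.
{\em J. Math. Kyoto Univ.}, 2(1):79--95, 1962.

\bibitem{R}
A.~Rutkowski.
Equivalence of definitions of fractional caloric functions.
arXiv:2410.16188, 2024.

\bibitem{S}
K.~Sato.
{\em L\'evy processes and infinitely divisible distributions}.
Cambridge University Press, Cambridge, 1999.

\end{thebibliography}
\end{document}
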